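\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bT}{\overline{\mathcal{T}}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\tF}{\tilde{F}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\id}{id}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{defi}[prop]{Definition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\title{Stable compactifications for polynomial maps of $\C^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

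\begin{document}

\begin{abstract}
  We give a short proof of the theorem of Favre and Jonsson on dynamical
  compactifications of $\C^2$. It rests on one consequence of the Hodge
  index theorem: a polynomial map does not increase a natural distance
  between valuations at infinity. The same argument shows that every
  polynomial map of $\C^2$ is algebraically stable on a compactification
  with cyclic quotient singularities.
\end{abstract}

\maketitle

\section*{Introduction}
The action of a rational surface map on divisor classes need not commute
with iteration. One tries to repair this by changing the surface
birationally. That can always be done for birational maps~\cite{DF}, but
there are obstructions for some monomial maps~\cite{monomial} and some
rational skew products~\cite{birkett}. For polynomial maps of the plane,
good models were found by Favre and Jonsson~\cite{FJ}. The purpose of this
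note is to give a simpler proof of their main theorem, in the following
form.

\begin{thmA}
  Let $F:\C^2\to\C^2$ be a polynomial map, dominant or not. Each of the
  following properties holds for the lift $\tF:X\dashrightarrow X$ of $F$
  to some projective compactification $X\supset\C^2$ that dominates $\P^2$
  and has at worst cyclic quotient singularities.
  \begin{itemize}
  \item[(i)]
    The operators $\tF^{j*}$ preserve $\Pic(X)$, and there is $n\ge1$ such
    that $\tF^{(n+j)*}=\tF^{n*}\tF^{j*}=\tF^{n*}(\tF^*)^j$ for all
    $j\ge1$.
  \item[(ii)]
    We have $\tF^{j*}=(\tF^*)^j$ on $\Pic(X)\otimes\Q\supset\Pic(X)$ for
    all $j\ge1$.
  \end{itemize}
\end{thmA}

Part~(i) is \cite[Theorem~A]{FJ}, with the factors in the order given by
the proof there and quoted in~\cite{birkett}. The statement
in~\cite{FJ} displays them in the opposite order. Part~(ii), which is
\emph{algebraic stability}, gives the identities in both orders with
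$n=1$. Rational coefficients appear in it because a rational map on a
singular surface may pull a Cartier divisor back to a $\Q$-Cartier one. We
have not seen~(ii) in the literature.

As in~\cite{FJ}, the behavior of the degrees follows at once.

\begin{thmB}
  The degrees $\deg(F^j)$, $j\ge0$, of the iterates of a polynomial map of
  $\C^2$ obey a linear recurrence with integer coefficients.
\end{thmB}

The proof in~\cite{FJ} starts from the eigenvaluation constructed
in~\cite{eigenval} and splits according to the dynamical degrees $\la_1$,
$\la_2$. When $\la_2<\la_1^2$, it uses the spectral theory
of~\cite{deggrowth} on a Hilbert space of classes, and normal forms of
rigid germs. When $\la_2=\la_1^2$, it passes through a classification of
the maps. The theory of curves with one place at infinity enters in both
cases. Abboud~\cite{abboud} has extended the eigenvaluation method to
affine surfaces, again by spectral theory and for $\la_2<\la_1^2$.

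None of these tools is used here, and $\la_1$ plays no role. We work on
the tree of quasimonomial valuations of positive skewness $\al$, with
length element $|d\log\al|$. Pushforward of divisors is essentially an
orthogonal projection in a finite dimensional Minkowski space, and it
follows that $F$ acts on this tree without increasing distances. For such
a map, a point that is not recurrent lies in only finitely many images of
a given compact subtree. It then remains to cut the tree at finitely many
points so as to enclose an invariant region, which all orbits must enter.

\smallskip
Several ideas are borrowed. The distance is the counterpart at infinity of
the \emph{angular distance} of Gignac and Ruggiero~\cite{GR}. They proved
that germs on normal surface singularities do not expand it, and deduced a
local version of~(i), also with cyclic quotient singularities. Abboud
suggested in the introduction of~\cite{abboud} that their technique be
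adapted to affine surfaces. The use of a fixed point theorem on a tree
comes from~\cite{eigenval}. From~\cite{FJ} we take the divisors $Z_\nu$,
the integrality argument in Lemma~\ref{l:marked}, the idea of cutting
along periodic directions, and the count of totally invariant directions
in Lemma~\ref{l:per}; what we need is reproved below. Enlarging a set of
vertices by forward orbits, as we do for~(ii), is a device of DeMarco and
Faber~\cite{DeF}.

We do not recover the normal forms and the results on Green functions
in~\cite{FJ}, nor the complement that $X$ can be taken smooth for $F^2$.

\smallskip
Section~\ref{s:geom} sets up the tree and the surfaces attached to it, and
Section~\ref{s:dyn} proves the distance inequality. The invariant region
is built in Section~\ref{s:trap}, and the two theorems are deduced in
Section~\ref{s:proofs}.

\section{Geometry at infinity}\label{s:geom}
This section involves no dynamics. For the standard facts
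in~\S\ref{s:tree}, see~\cite[Chapter~6]{valtree}
or~\cite[\S\S7,~9]{jonsson}.

\subsection{Models and dual graphs}\label{s:tree}
A \emph{model} is a surface $Y$ obtained from $\P^2$ by finitely many
point blowups at infinity. Its \emph{primes} are the components of
$\partial Y:=Y\setminus\C^2$. A point of $\partial Y$ is a \emph{node} if
it lies on two primes, and is \emph{free} otherwise. The primes form a
basis of $\Pic(Y)$, so we view classes as divisors supported at infinity.
The intersection form is unimodular, and by the Hodge index theorem it has
exactly one positive eigenvalue. We identify a divisor with its pullbacks
to higher models, and write $L$ for the line at infinity of $\P^2$.

If $\nu$ is a valuation of $\C(x,y)$ centered at infinity, $\nu(D)$
denotes its value on a local equation of $D$. A prime $E$ gives the
\emph{divisorial} valuation $\nu_E=b_E^{-1}\ord_E$, where
$b_E=\ord_E(L)$. At a node $E\cap E'$, the monomial valuations with
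weights $s,t\ge0$ such that $sb_E+tb_{E'}=1$ form an \emph{edge} from
$\nu_E$ to $\nu_{E'}$. Its rational points are divisorial, and the others
are called \emph{irrational}. These vertices and edges make up the dual
graph $\Gamma_Y$. Blowing up a node subdivides an edge, and blowing up a
free point attaches a new edge. Thus $\cV:=\bigcup_Y\Gamma_Y$ is a tree.
Any divisorial valuation $\nu$ at infinity with $\nu(L)=1$ becomes a
vertex after finitely many blowups of its center.

We root $\cV$ at $o=-\deg$, and write $\le$ and $\wedge$ for the resulting
order and minimum. A subset of $\cV$ is \emph{connected}, or a
\emph{subtree}, if it contains the segment between any two of its points.
By a \emph{finite tree} we mean the convex hull of finitely many
divisorial points; it is compact in its usual topology.

For $D\in\Pic(Y)$, the function $\nu\mapsto\nu(D)$ is affine on the edges
of $\Gamma_Y$ and factors through the retraction $\cV\to\Gamma_Y$. The
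sets $U(p)$ of valuations centered at a point $p\in\partial Y$ are the
components of the complement in $\cV$ of the vertices of $\Gamma_Y$. The
components of $\cV\setminus\{\nu\}$ are the \emph{directions} at $\nu$.
There are two at an irrational point, and those at $\nu_E$ correspond to
the points of $E$. For $a\ne b$, we denote by $A(a,b)$ the component of
$\cV\setminus\{a,b\}$ containing $]a,b[$.

\subsection{Skewness and distance}
The \emph{skewness} $\al:\cV\to\R$ equals $1$ at $o$, is affine on edges,
and decreases by $1/(b_Eb_{E'})$ along an edge from $\nu_E$ to
$\nu_{E'}>\nu_E$. This rule is compatible with subdivision. For a prime
$E$, let $Z_E$ be the integral divisor such that
$(Z_E\cdot D)=\ord_E(D)$ for all $D$. For $\nu=\nu_E$, put
$Z_\nu=b_E^{-1}Z_E$.

\begin{lem}\label{l:Z}
  For $\nu$ divisorial and $\mu\in\cV$ we have
  $\mu(Z_\nu)=\al(\mu\wedge\nu)$. In particular,
  $(Z_\mu\cdot Z_\nu)=\al(\mu\wedge\nu)$ when $\mu$ is also divisorial.
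\end{lem}
\begin{proof}
  If $\nu$ is a vertex of $\Gamma_Y$, both sides are affine on the edges
  of $\Gamma_Y$ and factor through the retraction, so it is enough to
  compare them at vertices. By induction on the number of blowups and by
  symmetry, we need only check that $Z_H^2=b_H^2\al(\nu_H)$ for the last
  exceptional curve $H$.

  If $H$ comes from a free point of $E$, then $Z_H=Z_E-H$ and $b_H=b_E$,
  so $Z_H^2=b_H^2(\al(\nu_E)-b_E^{-2})$. If it comes from a node
  $E\cap E'$ with $\nu_E<\nu_{E'}$, then $Z_H=Z_E+Z_{E'}-H$ and
  $b_H=b_E+b_{E'}$, so $Z_H^2=b_H^2\al(\nu_E)-b_{E'}/b_E-1$. In both cases
  $Z_H^2=b_H^2\bigl(\al(\nu_E)-1/(b_Eb_H)\bigr)$, as required.
\end{proof}

Consider the subtrees $\cT=\{\al>0\}$ and $\bT=\{\al\ge0\}$. The points of
skewness zero are divisorial, and they are ends of $\bT$. For divisorial
$\nu\in\bT$, the divisor $Z_\nu$ is effective by the lemma. As it meets
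all primes nonnegatively, it is nef. We equip $\cT$ with the distance
\[
  \rho(\nu,\mu)=\log\frac{\al(\nu\wedge\mu)^2}{\al(\nu)\al(\mu)},
\]
which is the total variation of $\log\al$ along $[\nu,\mu]$.

\subsection{Marked models}
Our singular surfaces will be encoded as follows.

\begin{defi}
  A \emph{marked model} $(Y,S)$ is a model $Y$ with $\Gamma_Y\subset\bT$,
  together with a set $S$ of vertices containing $o$ and all branch points
  of $\Gamma_Y$.
\end{defi}

By blowing up nodes, we can add to $S$ any finite set of divisorial points
of $\Gamma_Y$.

The primes not in $S$ form disjoint chains of smooth rational curves.
These chains are contracted in $\P^2$, hence are negative definite. After
blowing down $(-1)$-curves, each of them disappears or becomes a
Hirzebruch--Jung string. Such strings contract to cyclic quotient
singularities~\cite[III.5]{BHPV}, and the contracted surface is projective
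since these singularities are rational~\cite[Theorem~2.3]{artin}. We
obtain a normal projective compactification $X_S\to\P^2$ whose primes are
given by $S$. The sets $U(p)$, for $p\in X_S\setminus\C^2$, are the
components of $\cV\setminus S$. The group $\Pic(X_S)$ has finite index in
the lattice of Weil divisors supported at infinity.

\begin{lem}\label{l:marked}
  Let $(Y,S)$ be a marked model and $\Delta\subset\bT$ a finite tree
  containing $S$. There is a marked model $(Y',S')$ with
  $S\subset S'\subset\Delta\subset\Gamma_{Y'}$ such that $S'$ contains the
  ends of $\Delta$ and misses every component of $\cV\setminus S$ that
  contains no end of $\Delta$.
\end{lem}
\begin{proof}
  As long as some end $\mu$ of $\Delta$ is not a vertex, blow up its
  center $p$. The dual graph grows only when $p$ is a free point of a
  prime $E$, and then an edge is attached at $\nu_E<\mu$. The point
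  $\nu_E$ lies in $\Delta$, and it belongs either to $S$ or to the
  component of $\cV\setminus S$ containing $\mu$. The integer
  $Z_E^2=b_E^2\al(\nu_E)$ is positive, so the new vertex has skewness
  $\al(\nu_E)-b_E^{-2}\ge0$. Let $S'$ consist of $S$, the ends of $\Delta$
  and these points $\nu_E$.
\end{proof}

\section{Valuative dynamics}\label{s:dyn}
In this section and the next, $F$ is a dominant polynomial map of
topological degree $\la$.

\subsection{The induced map}
Given a model $X$, the map $F$ extends to a morphism $G:Y\to X$ on any
sufficiently high model $Y$. We call $G$ a \emph{resolution} of $F$. Note
that $G^{-1}(\partial X)\subset\partial Y$. For $\nu\in\cV$, set
$(F_*\nu)(Q)=\nu(Q\circ F)$ and
\[
  d(F,\nu)=\nu(G^*L)\in[0,\deg F].
\]
The valuation $F_*\nu$ is centered at infinity exactly when $d(F,\nu)>0$.
In that case $(F_*\nu)(D)=\nu(G^*D)$, and we put
$f\nu=F_*\nu/d(F,\nu)$. Elsewhere $f$ is undefined.

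The next lemma is well known; compare~\cite[Theorem~7.4]{eigenval}.

\begin{lem}\label{l:local}
  Suppose $d(F,\nu)>0$. Then $f\nu$ is a point of $\cV$ of the same type
  as $\nu$. Let $J$ be a short enough segment, starting at $\nu$ in a
  given direction if $\nu$ is divisorial, and containing $\nu$ in its
  interior if $\nu$ is irrational. Then $f$ maps $J$ homeomorphically onto
  a segment by a M\"obius map. For $a\ne b$ in $J$, it is defined on
  $A(a,b)$ and sends this set into $A(fa,fb)$.
\end{lem}
\begin{proof}
  We look for a resolution $G$ that sends a node $q$, whose edge contains
  $J$, to a node $p$. In coordinates adapted to the primes, $G$ then reads
  \[
    (z',w')=(z^{m_{11}}w^{m_{12}}u_1,\ z^{m_{21}}w^{m_{22}}u_2)
  \]
  with units $u_i$. So $F_*$ acts by the matrix $(m_{ij})$ on the pair
  $(\mu(z),\mu(w))$ for every $\mu\in U(q)$. If the matrix is invertible,
  distinct monomials pull back to distinct monomials times units, so
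  monomial valuations go to monomial valuations. The lemma will follow.

  Let $\nu=\nu_E$. Since $\C(x,y)$ is finite over $F^*\C(x,y)$, the
  valuation $f\nu=\nu_{E'}$ is divisorial, and $F$ induces a nonconstant
  map $h:E\to E'$. Let $q\in E$ correspond to the given direction. Choose
  $X$, then $Y$, so that $p=h(q)$ and $q$ are nodes. With $E=\{z=0\}$ and
  $E'=\{z'=0\}$, we get $m_{21}=0$ and $m_{11}m_{22}\ne0$.

  Let $\nu$ be irrational. By finiteness again, $F_*\nu$ takes
  $\Q$-independent values on two polynomials $Q_1,Q_2$. Choose $X$ so that
  $\partial X\cup\{Q_1Q_2=0\}$ has simple normal crossings at infinity.
  The center of $F_*\nu$ is a point $p$, and coordinates $z',w'$ adapted
  to this curve have independent values. If $p$ is a free point of the
  prime $\{z'=0\}$, blow it up. Either the new center is a node, or it is
  free and $w'$ is replaced by $w'/z'$. After finitely many steps $p$ is
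  therefore a node, and the two values are still independent. Now choose
  $Y$ with $\nu\in\Gamma_Y$, and let $q$ be the center of $\nu$.
  Independence forces $(m_{ij})$ to be invertible.
\end{proof}

Hence, where it is defined, $f$ is continuous on segments and maps
subtrees to subtrees. By compactness it maps finite trees to finite trees.
The \emph{tangent map} $h:E\to E'$ describes its action on germs of
segments at $\nu_E$.

\subsection{Non-expansion}
We come to the main estimate.

\begin{prop}\label{p:lip}
  The map $f$ is defined on $\bT$, and there
  \begin{equation}\label{e:skew}
    d(F,\nu)^2\,\al(f\nu)\ge\la\,\al(\nu).
  \end{equation}
  Thus $f$ preserves $\bT$ and $\cT$. On $\cT$ we have
  $\rho(f\nu,f\nu')\le\rho(\nu,\nu')$.

  Let $\nu\in\bT$ be divisorial. Suppose that $\al(f\nu)=0$, or that
  $\nu\in\cT$ and $\rho(f\nu,f\nu')=\rho(\nu,\nu')>0$ for some divisorial
  $\nu'\in\cT$. Then, for resolutions $G$ between high enough models,
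  \begin{equation}\label{e:exact}
    d(F,\nu)\,G^*Z_{f\nu}=\la\,Z_\nu.
  \end{equation}
\end{prop}
\begin{proof}
  Let $\nu\in\bT$ be divisorial. Since $(G^*L)^2>0$ and $Z_\nu^2\ge0$, the
  Hodge index theorem gives $d(F,\nu)=(Z_\nu\cdot G^*L)\ne0$. So $f\nu$ is
  defined. Choose $G:Y\to X$ such that $\nu$ is a vertex of $\Gamma_Y$ and
  $f\nu$ a vertex of $\Gamma_X$. The projection formula gives
  $G_*Z_\nu=d(F,\nu)Z_{f\nu}$. As $G_*G^*=\la\id$, we can write
  \[
    Z_\nu=M+N,\qquad M=\la^{-1}d(F,\nu)\,G^*Z_{f\nu},
  \]
  where $N$ lies in the orthogonal complement of $G^*\Pic(X)$. This
  complement is negative definite. Hence $M^2\ge Z_\nu^2$, which
  is~\eqref{e:skew}. If $\al(f\nu)=0$, then $N^2=Z_\nu^2\ge0$, so $N=0$,
  which is~\eqref{e:exact}.

  Now take divisorial $\nu,\nu'\in\cT$, and decompose $Z_\nu$ and
  $Z_{\nu'}$ using the same $G$. Rescale them so that $M^2=M'^2=1$, and
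  write $N^2=-s^2$, $N'^2=-t^2$ with $0\le s,t<1$. By Lemma~\ref{l:Z},
  $c:=(M\cdot M')=e^{\rho(f\nu,f\nu')/2}\ge1$, and
  \[
    e^{\rho(\nu,\nu')/2}
    =\frac{c+(N\cdot N')}{\sqrt{(1-s^2)(1-t^2)}}
    \ge\frac{c-st}{1-st}\ge c.
  \]
  Equality in the first inequality forces $s=t$. When $c>1$, equality in
  the second forces $st=0$. Together they give $N=0$ again.

  Near an irrational point of $\cT$, the function $d(F,\cdot)$ is affine
  along the edge and positive at divisorial points, hence positive. Both
  inequalities then extend by continuity.
\end{proof}

\section{A trapping region}\label{s:trap}
The following statement contains all the dynamics needed for Theorem~A.

\begin{thm}\label{t:trap}
  There exist a marked model $(Y,S)$, a subset $\Sigma\subset S$ with
  $f\Sigma=\Sigma$ and $S\setminus\Sigma\subset\cT$, and a union $W$ of
  components of $\cV\setminus S$, such that:
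  \begin{itemize}
  \item[(a)]
    $f$ is defined on $W$ and $fW\subset W$;
  \item[(b)]
    if $K\subset\bT$ is a finite tree, and every fixed point of skewness
    zero in $K$ belongs to $\Sigma$, then $f^nK\subset W\cup\Sigma$ for
    all large $n$.
  \end{itemize}
\end{thm}

We use two lemmas, which are proved in~\S\ref{s:lemmas}. Call $a\in\bT$
\emph{recurrent} if it is periodic, or if $a\in\cT$ and
$\liminf_{k\to\infty}\rho(f^ka,a)=0$.

\begin{lem}\label{l:rec}
  Let $K\subset\bT$ be a finite tree containing no fixed point of skewness
  zero. If $a\in\bT$ is not recurrent, then $a\notin f^nK$ for all
  large $n$.
\end{lem}

\begin{lem}\label{l:per}
  Suppose $f$ fixes a point $\nu_*\in\cT$, and let $\cP$ be the set of
  periodic points in $\cT$.
  \begin{itemize}
  \item[(a)]
    The set $\cP$ is a subtree on which $f$ is an isometry. If $a\in\cT$
    is recurrent, then $[\nu_*,a[\,\subset\cP$.
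  \item[(b)]
    If $\cP\ne\{\nu_*\}$, then $f$ is defined on all of $\cV$, every
    divisorial point of $\cP$ has just one preimage in $\cV$, and $\cP$
    has a least element, which is divisorial.
  \end{itemize}
\end{lem}

By Lemma~\ref{l:per}, the three situations treated below cover all maps.
In each of them we start from a marked model obtained by applying
Lemma~\ref{l:marked} to $(\P^2,\{o\})$.

\subsection{No fixed point in $\cT$}
Let $\Gamma$ be the dual graph of the source of a resolution with target
$\P^2$. Then $d(F,\cdot)$ factors through the retraction onto $\Gamma$.
For rational $\e\in\,]0,1[$, consider the finite tree
$\Gamma_\e=\Gamma\cap\{\al\ge\e\}$. The composition of $f$ with the
retraction onto $\Gamma_\e$ is a continuous selfmap of $\Gamma_\e$, so it
fixes some point $\nu_\e$. As $f\nu_\e\ne\nu_\e$, we have
$f\nu_\e>\nu_\e$, and the direction $U_\e$ at $\nu_\e$ containing
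$f\nu_\e$ misses $\Gamma_\e$.

\smallskip
Suppose first that some $U=U_\e$ misses $\Gamma$. Then $\nu=\nu_\e$ is
divisorial, and $d(F,\cdot)$ is constant on $U\cup\{\nu\}$. For divisorial
$\mu\in U$, the divisor $Z_\nu-Z_\mu$ is effective by Lemma~\ref{l:Z}.
Intersecting it with the nef divisor $G^*Z_{f\nu}$, for a suitable
resolution $G$, gives $\al(f\nu)\ge\al(f\mu\wedge f\nu)$. This means that
$f\mu\ge f\nu$, and by continuity the same holds for all $\mu\in U$. So
$fU\subset U$, and $f^n\nu\ge f\nu>\nu$ for $n\ge1$. In particular $\nu$
is not recurrent.

Take a marked model with $\nu\in S\subset[o,\nu]$, and set $W=U$,
$\Sigma=\emptyset$. To prove~(b) we may enlarge $K$ to contain $\nu$. For
large $n$, the subtree $f^nK$ meets $U$, and it avoids $\nu$ by
Lemma~\ref{l:rec}. Hence it lies in $U$.

\smallskip
Suppose next that every $U_\e$ meets $\Gamma$, so that $\al(\nu_\e)=\e$.
For small $\e$, the point $\nu_\e$ lies on an edge, just below one of the
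finitely many points of $\Gamma$ of skewness zero. Thus one of these
points, $\omega$, is a limit of divisorial points $a<\omega$ with
$fa\wedge\omega>a$. By continuity $f\omega\ge\omega$, so
$f\omega=\omega$. Only one direction at $\omega$ meets $\bT$. By
Lemma~\ref{l:local}, we therefore have $fa\in\,]a,\omega[$ and
$f[a,\omega]=[fa,\omega]$ when such a point $a$ is close to $\omega$. In
particular $a$ is not recurrent.

Take a marked model with $\omega\in S\subset[o,\omega]$. Choose $a$ so
that moreover $]a,\omega[$ misses $S$, and add $a$ to $S$. Set
$W=A(a,\omega)$ and $\Sigma=\{\omega\}$. Then~(a) holds by
Lemma~\ref{l:local}. To prove~(b), enlarge $K$ to contain $a$, and discard
its part in the invariant set $W\cup\Sigma$. For large $n$, the subtree
$f^nK$ of $\bT$ meets $W$, and it avoids $a$ by Lemma~\ref{l:rec}. Hence
it lies in $W\cup\Sigma$.

\subsection{The irrational case}
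Suppose that $\cP=\{\nu_*\}$ with $\nu_*$ irrational. Take a marked model
with $S\subset\cT$ and $\nu_*\in\Gamma_Y$. There are divisorial points
$a<\nu_*<b$ of $\Gamma_Y$, as close to $\nu_*$ as we like, with
$f[a,b]\subset[a,b]$. Indeed, by non-expansion any close enough pair works
if $f$ preserves the two directions at $\nu_*$, and $b=fa$ works if $f$
exchanges them.

Add $a,b$ to $S$, and set $W=A(a,b)$, $\Sigma=\emptyset$. Then~(a) holds
by Lemma~\ref{l:local}. By Lemma~\ref{l:per}~(a), neither $a$ nor $b$ is
recurrent. After enlarging $K$ to contain $[a,b]$, we see that for large
$n$ the subtree $f^nK$ contains $\nu_*$ and avoids $a$ and $b$. This
gives~(b).

\subsection{The divisorial case}
Suppose finally that $f$ has a fixed point in $\cT$ and that $\cP$ has a
divisorial least element $\pi$. The convex hull $\Lambda\subset\cP$ of the
orbit of $\pi$ is a finite tree with $f\Lambda=\Lambda$. Take a marked
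model with $S\subset[o,\pi]\cup\Lambda\subset\Gamma_Y$. After adding
finitely many cycles to $S$, we may assume that $\Sigma:=S\cap\Lambda$
contains $\pi$ and that $f\Sigma=\Sigma$.

Call the components of $\cV\setminus\Sigma$ \emph{domains}. We define a
selfmap $\varphi$ of the set of domains. If $\cP=\{\pi\}$, the domains are
the directions at $\pi$, and $\varphi$ is the tangent map. Otherwise
$f^{-1}\Sigma=\Sigma$ by Lemma~\ref{l:per}~(b), so $f$ maps each domain
$U$ into a domain $\varphi U$. In either case, say that $U$ is \emph{bad}
if it contains $o$, or if $f$ fails to map all of $U$ into $\varphi U$.

There are finitely many bad domains, and $f^{-1}\Sigma$ is finite. This
needs proof only when $\cP=\{\pi\}$, say $\pi=\nu_E$. Take a resolution
$G$ such that $E$ is a prime of both source and target. The preimages of
$\pi$ are then vertices of the source. For all but finitely many $q\in E$,
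both $q$ and $G(q)$ are free. Then $U(q)$ and $U(G(q))$ are directions at
$\pi$, and $f$ maps the first into the second.

Let $\cC$ be the finite set of domains lying on a $\varphi$-cycle through
a bad domain. No $U\in\cC$ meets $\cP$. This is clear if $\cP=\{\pi\}$.
Otherwise an iterate of $f$ maps $U$ into the domain containing $o$, which
misses $\cP$ because $\pi$ is the least element. It follows that each
$U\in\cC$ is a direction at some point $s_U\in\Sigma$, and that
$fs_U=s_{\varphi U}$.

If some $U\in\cC$ misses $\Gamma_Y$, blow up the corresponding free point.
Since $s_U\in S\cap\cT$, we still have a marked model, as in the proof of
Lemma~\ref{l:marked}. Now fix a small rational $\e>0$. For $U\in\cC$, let
$a_U$ be the point of $U\cap\Gamma_Y$ at distance $\log(1+\e)$ from $s_U$.
Its skewness is rational, so it is divisorial. Add these points to $S$.
Each $A_U:=A(s_U,a_U)$ is then a component of $\cV\setminus S$. The
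segments $[s_U,a_U]$ all have the same length, so
Proposition~\ref{p:lip} and Lemma~\ref{l:local} give
$fA_U\subset A_{\varphi U}$.

Let $W$ be the union of the sets $A_U$ and of the domains $U$ such that no
$\varphi^kU$, $k\ge0$, is bad. The latter domains miss $S$, so they too
are components of $\cV\setminus S$. Property~(a) is clear.

To prove~(b), enlarge $K$ to contain $\Lambda$, and put
$K_n=f^nK\supset\Lambda$. The points $a_U$ are not recurrent by
Lemma~\ref{l:per}~(a). Neither are the points of
$\bT\cap f^{-1}\Sigma\setminus\Sigma$, as they are strictly preperiodic.
By Lemma~\ref{l:rec}, there is $m$ such that $K_n$ avoids all these points
for $n\ge m$. For such $n$ and every domain $U$, we have
\[
  f(K_n\cap U)\subset\varphi U.
\]
Again only the case $\cP=\{\pi\}$ needs an argument. There $K_n\cap U$, if
nonempty, is connected and contains a segment issuing from $\pi$. So its
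image is connected and meets $\varphi U$, and it avoids $\pi$.

The tree $K_m$ meets finitely many domains, and the $\varphi$-orbit of
each of them eventually avoids the bad domains or stays in $\cC$. For
$U\in\cC$ and $n\ge m$ we have $K_n\cap U\subset A_U$, because $K_n$
contains $s_U$ but not $a_U$. Hence $K_n\subset W\cup\Sigma$ for large
$n$. This proves Theorem~\ref{t:trap}.\qed

\subsection{Proofs of the lemmas}\label{s:lemmas}
Both are consequences of Proposition~\ref{p:lip}.

\begin{proof}[Proof of Lemma~\ref{l:rec}]
  Suppose $a=f^n\mu_n$ with $\mu_n\in K$ for infinitely many $n$. If two
  of the $\mu_n$ coincide, $a$ is periodic. Otherwise almost all $\mu_n$
  lie in $\cT$, so $a\in\cT$, and we may assume that $\mu_n\to\mu\in K$.
  If $f^k\mu\in\cT$ for some $k\ge0$, then for $m>n\ge k$ in our sequence
  \[
    \rho(f^{m-n}a,a)=\rho(f^m\mu_n,f^m\mu_m)\le\rho(f^k\mu_n,f^k\mu_m).
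  \]
  The right hand side tends to zero as $n,m\to\infty$, so $a$ is
  recurrent.

  It remains to exclude that $\al(f^k\mu)=0$ for all $k$. In that
  case~\eqref{e:exact} holds for $F^n$ at $\nu=\mu$ and at $\nu=f\mu$.
  Evaluating $\mu_n$ on both sides gives, for these two points,
  \[
    d(F^n,\nu)\,d(F^n,\mu_n)\,\al(f^n\nu\wedge a)=\la^n\al(\nu\wedge\mu_n).
  \]
  Divide one equation by the other. Since
  $d(F^n,\mu)d(F,f^n\mu)=d(F,\mu)d(F^n,f\mu)$, we get
  \[
    \frac{\al(\mu\wedge\mu_n)}{\al(f\mu\wedge\mu_n)}
    =\frac{d(F,\mu)}{d(F,f^n\mu)}\cdot
     \frac{\al(f^n\mu\wedge a)}{\al(f^{n+1}\mu\wedge a)}
    \ge\frac{d(F,\mu)\,\al(a)}{\deg F}>0.
  \]
  On the left, the numerator tends to $\al(\mu)=0$. The denominator tends
  to $\al(f\mu\wedge\mu)$, which is positive because $f\mu\ne\mu$ by
  hypothesis. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:per}]
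  (a) A non-expanding map of a tree that fixes two points fixes the
  segment between them. So $\cP$ is a subtree. For $\nu,\nu'\in\cP$, the
  sequence $\rho(f^k\nu,f^k\nu')$ is periodic and nonincreasing, hence
  constant. If $a$ is recurrent, the nonincreasing sequence
  $\rho(\nu_*,f^ka)$ is also constant, so $f^k$ maps $[\nu_*,a]$
  isometrically onto $[\nu_*,f^ka]$. Given $b\in[\nu_*,a[$, pick $k\ge1$
  with $\rho(f^ka,a)<\rho(b,a)$. Then $b$ lies on both segments, and so
  $f^kb=b$.

  (b) By~(a), equation~\eqref{e:exact} holds at every divisorial
  $\nu\in\cP$. For any $\mu\in\cV$ we have $\mu(Z_\nu)\ge\al(\nu)>0$. Thus
  $\mu(G^*Z_{f\nu})>0$, and $F_*\mu$ is centered at infinity. If
  $f\mu=f\nu$, then $\mu=\nu_H$ for a prime $H$ with
  $(Z_{f\nu}\cdot G_*H)>0$. Hence $(Z_\nu\cdot H)>0$, that is, $\mu=\nu$.

  The fixed points of $f^n$ in $\cT$ form a closed subtree containing
  $\nu_*$, with a least element $\pi_n\in[o,\nu_*]$. We show that one of
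  the $\pi_n$ lies below all the others.

  Assume $\la\ge2$. Suppose that $\nu_E$ is a branch point of $\cP$, and
  replace $F$ by an iterate that fixes pointwise three segments leaving
  $\nu_E$ in different directions. By uniqueness of preimages, the tangent
  map $h:E\to E$ has three totally invariant points, so $\deg h=1$ by the
  Riemann--Hurwitz formula. By~\eqref{e:exact}, $G^*Z_E=cZ_E$ for some
  $c$. Intersecting with $E$ gives $c=\deg h=1$, and taking squares gives
  $\la=c^2=1$, which is absurd. So $\cP$ is an interval. As $f$ is an
  isometry of it with a fixed point, $f^2=\id$ on $\cP$, and $\pi_2$ is
  the least element.

  Assume $\la=1$. Since $f$ is defined everywhere, the birational map $F$
  is proper, hence an automorphism. Apply Proposition~\ref{p:lip} to $F^n$
  and to its inverse. We find that $f^n$ is an isometry of $\cT$ and that
  $\al(f^no)=(\deg F^n)^{-2}$. For an isometry of a tree, the fixed point
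  nearest to $o$ is the midpoint between $o$ and its image. Hence
  $\al(\pi_n)=1/\deg F^n$. As $\al(\pi_n)\ge\al(\nu_*)>0$, there are only
  finitely many distinct $\pi_n$.

  So $\cP$ has a least element $\pi$, and some $f^n$ is the identity on a
  nontrivial segment starting at $\pi$. If $\pi$ were irrational, $f^n$
  would be a M\"obius map on a segment around $\pi$. It would then be the
  identity on both sides of $\pi$, contradicting minimality.
\end{proof}

\section{Proofs of Theorems~A and~B}\label{s:proofs}
Suppose first that $F$ is not dominant. If $F$ is constant, take $X=\P^2$.
Otherwise take a model $X$ on which $F$ extends to a morphism
$X\to\P^2$. This morphism factors through the normalization of its image.
That is a smooth curve, so its rational map to $X$ is a morphism. Thus
$\tF:X\to X$ is holomorphic, and both parts of Theorem~A hold.

Now let $F$ be dominant, and fix $(Y,S)$, $\Sigma$ and $W$ as in
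Theorem~\ref{t:trap}. Consider any marked model $(Y',S')$ with
$S\subset S'$ and $S'\cap W=\emptyset$, and put $X=X_{S'}$. By definition,
the pullback of $D\in\Pic(X)\otimes\Q$ is given by
\begin{equation}\label{e:pull}
  \mu(\tF^{j*}D)=(F^j_*\mu)(D)
\end{equation}
for $\mu\in S'$.

\begin{lem}\label{l:stab}
  All iterates of $\tF$ are holomorphic at the points $p\in X$ with
  $U(p)\subset W$. If $f^k\mu\in S'\cup W$ for all $k\ge0$, then for all
  $j\ge1$ and all $D$,
  \[
    (F^j_*\mu)(D)=\mu(\tF^{j*}D)=\mu((\tF^*)^jD).
  \]
\end{lem}
\begin{proof}
  If $U(p)\subset W$, the connected set $fU(p)$ lies in a single component
  $U(p')$ of $W$. Take a model dominating $X$ on which $F$ extends to a
  morphism to $X$. This morphism sends every prime lying over $p$ to $p'$.
  As $X$ is normal, $\tF$ is holomorphic at $p$, and $\tF(p)=p'$. This
  gives the first assertion. It follows that~\eqref{e:pull} also holds for
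  $\mu\in W$, which is the first equality. For the second,
  apply~\eqref{e:pull} with exponent one to
  $f^{j-1}\mu,\dots,f\mu,\mu$ in turn.
\end{proof}

\begin{proof}[Proof of Theorem~A~(i)]
  Let $Y'=Y$, and let $S'$ be the set of all vertices of $\Gamma_Y$
  outside $W$. Every singular point $p$ of $X$ then has $U(p)\subset W$.
  The maps $\tF^j$ are holomorphic at these points, so they pull Cartier
  divisors back to Cartier divisors.

  Apply Theorem~\ref{t:trap}~(b) to $K=\{\nu\}$ for each $\nu\in S'$ that
  is not fixed. We obtain $n\ge1$ such that $f^kS'\subset S'\cup W$ for
  all $k\ge n$. For $\nu\in S'$, Lemma~\ref{l:stab} applies to $f^n\nu$
  and gives
  \[
    (F^{n+j}_*\nu)(D)=(F^n_*\nu)(\tF^{j*}D)=(F^n_*\nu)((\tF^*)^jD).
  \]
  By~\eqref{e:pull}, this says that $\tF^{(n+j)*}D$, $\tF^{n*}\tF^{j*}D$
  and $\tF^{n*}(\tF^*)^jD$ have the same coefficient along every prime
  of $X$.
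\end{proof}

\begin{proof}[Proof of Theorem~A~(ii)]
  Let $K$ be the convex hull of $S\cup\{fo\}$. By
  Theorem~\ref{t:trap}~(b), there is $m$ such that
  $f^kK\subset W\cup\Sigma$ for $k\ge m$. Since $K$ meets $fK$, the union
  $K'=K\cup fK\cup\dots\cup f^mK$ is a finite tree. The convex hull
  $\Delta\subset K'$ of $K'\setminus W$ is a finite tree that contains $S$
  and has no end in $W$. Lemma~\ref{l:marked} provides a marked model
  $(Y',S_1)$ with $S\subset S_1\subset\Delta\setminus W$ and
  $\Delta\subset\Gamma_{Y'}$. Put
  \[
    S'=\Bigl(\bigcup_{k\ge0}f^kS_1\Bigr)\setminus W.
  \]
  This set is finite, because $f^kS_1\subset W\cup\Sigma$ for $k\ge m$. It
  consists of divisorial points of $K'\setminus W\subset\Gamma_{Y'}$. So
  $(Y',S')$ becomes a marked model after some nodes are blown up. The set
  $S'\cup W$ is forward invariant, and therefore Lemma~\ref{l:stab}
  applies to every $\mu\in S'$. Hence $\tF^{j*}=(\tF^*)^j$ on $X_{S'}$.
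\end{proof}

\begin{proof}[Proof of Theorem~B]
  Take $X$ and $n$ as in Theorem~A~(i). Since $X$ dominates $\P^2$, we
  have $\deg F^{n+j}=(\tF^{n*}(\tF^*)^jL\cdot L)$ for $j\ge0$. The
  characteristic polynomial $\chi$ of $\tF^*$ on the lattice $\Pic(X)$ is
  monic with integer coefficients. By the Cayley--Hamilton theorem,
  $(\deg F^j)_{j\ge0}$ satisfies the recurrence with characteristic
  polynomial $t^n\chi(t)$.
\end{proof}

\begin{thebibliography}{BHPV}

\bibitem[Ab]{abboud}
M.~Abboud.
\emph{On the dynamics of endomorphisms of affine surfaces}.
arXiv:2311.18381.

\bibitem[Ar]{artin}
M.~Artin.
\emph{Some numerical criteria for contractability of curves on algebraic
surfaces}.
Amer. J. Math. \textbf{84} (1962), 485--496.

\bibitem[BHPV]{BHPV}
W.~Barth, K.~Hulek, C.~Peters and A.~Van de Ven.
\emph{Compact complex surfaces}.
Second edition, Springer, 2004.

\bibitem[Bi]{birkett}
R.~A.~P.~Birkett.
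\emph{Algebraic stability for skew products}.
arXiv:2408.02658.

\bibitem[BFJ]{deggrowth}
S.~Boucksom, C.~Favre and M.~Jonsson.
\emph{Degree growth of meromorphic surface maps}.
Duke Math. J. \textbf{141} (2008), 519--538.

\bibitem[DeF]{DeF}
L.~DeMarco and X.~Faber.
\emph{Degenerations of complex dynamical systems II: analytic and
algebraic stability}. With an appendix by J.~Kiwi.
Math. Ann. \textbf{365} (2016); arXiv:1309.7103.

\bibitem[DiF]{DF}
J.~Diller and C.~Favre.
\emph{Dynamics of bimeromorphic maps of surfaces}.
Amer. J. Math. \textbf{123} (2001), 1135--1169.

\bibitem[F]{monomial}
C.~Favre.
\emph{Les applications monomiales en deux dimensions}.
Michigan Math. J. \textbf{51} (2003), 467--475.

\bibitem[FJ1]{valtree}
C.~Favre and M.~Jonsson.
\emph{The valuative tree}.
Lecture Notes in Math. 1853, Springer, 2004.

\bibitem[FJ2]{eigenval}
C.~Favre and M.~Jonsson.
\emph{Eigenvaluations}.
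Ann. Sci. \'Ecole Norm. Sup. \textbf{40} (2007), 309--349.

\bibitem[FJ3]{FJ}
C.~Favre and M.~Jonsson.
\emph{Dynamical compactifications of $\C^2$}.
Ann. of Math. \textbf{173} (2011). Cited from arXiv:0711.2770.

\bibitem[GR]{GR}
W.~Gignac and M.~Ruggiero.
\emph{Local dynamics of non-invertible maps near normal surface
singularities}.
Mem. Amer. Math. Soc. \textbf{272} (2021); arXiv:1704.04726.

\bibitem[J]{jonsson}
M.~Jonsson.
\emph{Dynamics on Berkovich spaces in low dimensions}.
In \emph{Berkovich spaces and applications},
Lecture Notes in Math. 2119, Springer, 2015; arXiv:1201.1944.

\end{thebibliography}

\end{document}
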